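\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\hx}{\hat x}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cusps and occupation numbers of relativistic atoms]{The cusp condition and the decay of occupation numbers for relativistic atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

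\begin{abstract}
We consider bound states of atoms and molecules with any number of electrons and kinetic energy $\sqrt{1-\Delta}$. The Coulomb repulsion $\alpha/|x_i-x_j|$ is then scaling-critical. We prove that Kato's electron-electron cusp is replaced by a zero of order $\delta$, where $2(1+\delta)\tan(\pi\delta/2)=\alpha$. We deduce asymptotic formulas, with explicit constants, for the eigenvalues of the one-particle density matrix and of the kinetic energy density operator. The nonrelativistic rates $k^{-8/3}$ and $k^{-2}$ become $k^{-2-2\delta/3}$ and $k^{-5/3-2\delta/3}$. The results hold for all subcritical nuclear charges and all $0<\alpha<3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

We study the behavior of an atomic or molecular eigenfunction at points where two electrons meet. This behavior determines how well the eigenfunction can be approximated with finitely many orbitals. For the nonrelativistic Schr\"odinger operator it is described by Kato's cusp condition \cite{Kat57}: eigenfunctions are Lipschitz, and their leading singularity is a multiple of $|x_i-x_j|$. Sobolev \cite{Sob22a} proved that this singularity produces a $k^{-8/3}$ law for the eigenvalues of the one-particle density matrix, called occupation numbers.

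In this paper we find the relativistic counterparts of both results for the Chandrasekhar operator
\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\big(T_j-V(x_j)\big)+\sum_{i<j}\frac{\alpha}{|x_i-x_j|},
\qquad T=\sqrt{1-\Delta},\qquad V(x)=\sum_{k=1}^M\frac{\kappa_k}{|x-R_k|}.
\end{equation}
It acts in $L^2(\R^{3N};\C^m)$, where $N\ge2$ and $\C^m$ accounts for the spins; $T_j$ is $T$ in the variable $x_j$. The nuclei sit at distinct points $R_k$, $\alpha$ is the fine structure constant, and $\kappa_k=Z_k\alpha$. This is the standard model in the theory of relativistic stability of matter \cite{Her77,DL83,LY88}.

The operators $|p|=\sqrt{-\Delta}$ and $1/|x|$ have the same homogeneity. Hence the repulsion is not a lower order term, and it affects the order of the singularity rather than its coefficient. The main nonrelativistic tools, namely Jastrow factors and local elliptic theory, are unavailable. In addition, eigenfunctions are in general unbounded at the nuclei, and a colliding pair interacts nonlocally with all other collisions. To the best of our knowledge, neither the cusp condition nor the decay rate of the occupation numbers was known for \eqref{eq:H}, even for helium.

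\subsection{Main results}

We assume throughout that
\[
0<\kappa_k<2/\pi\qquad\text{and}\qquad 0<\alpha<3 .
\]
Then $H$ is defined by a closed, semibounded form on $H^{1/2}(\R^{3N})$; see Lemma~\ref{lem:heat}. Recall that $H$ is unbounded below if some $\kappa_k>2/\pi$ \cite{Her77}. The range of $\alpha$ contains the physical value $\alpha\approx1/137$, and every value for which relativistic matter can be stable \cite{LY88}. Let $\delta\in(0,1/2)$ be the unique solution of
\begin{equation}\label{eq:delta}
2(1+\delta)\tan\frac{\pi\delta}{2}=\alpha .
\end{equation}
Thus $\delta=\alpha/\pi+O(\alpha^2)$. Let $H\psi=E\psi$, and suppose that
\begin{equation}\label{eq:decay}
e^{a(|x_1|+\dots+|x_N|)}\psi\in L^2\quad\text{for some }a\in(0,1/4].
\end{equation}
This holds whenever $E$ is a discrete eigenvalue of $H$, or of its restriction to a permutation symmetry class containing $\psi$ (Lemma~\ref{lem:CT}). We write $\hx=(x_2,\dots,x_N)$ and $\Omega=\R^3\setminus\{R_1,\dots,R_M\}$.

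\begin{theorem}[Cusp condition]\label{thm:cusp}
For each $j=2,\dots,N$ there is a function $\xi_j$ such that, for every compact $S\subset\Omega$,
\[
\lim_{r\to0}|r|^{-\delta}\,\psi(x_j+r,\hx)=\xi_j(\hx)\quad\text{in }L^2(\{\hx:x_j\in S\};\C^m).
\]
\end{theorem}

The proof shows that $\psi(x_j+r,\hx)$ is a continuous function of small $r$ with values in this space, so the limit is meaningful. We define the one-particle density matrix $\gamma_\psi$, an operator in $L^2(\R^3)$, and the contact density $b$ by
\begin{equation}\label{eq:b}
\gamma_\psi(x,y)=\int\psi(x,\hx)\cdot\overline{\psi(y,\hx)}\,d\hx,
\qquad
b(x)=\sum_{j=2}^N\int|\xi_j(\hx)|^2\Big|_{x_j=x}\prod_{i\ne1,j}dx_i .
\end{equation}
No symmetry of $\psi$ is needed. If $\psi$ is fermionic or bosonic and $\|\psi\|^2=N$, then $\gamma_\psi$ is the usual spin-summed density matrix, and $b(x)$ is the limit of $|r|^{-2\delta}$ times the pair density at $(x+r,x)$. Eigenvalues $\lambda_k$ are listed in nonincreasing order, with multiplicity.

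\begin{theorem}[Eigenvalue asymptotics]\label{thm:main}
Let $0\le\sigma\le1/2$ and $1/q=2+\frac23(\delta-\sigma)$. Then $\int b^q<\infty$ and
\begin{equation}\label{eq:main}
\lim_{k\to\infty}k^{1/q}\,\lambda_k(T^\sigma\gamma_\psi T^\sigma)
=C_\delta^2\Big(\frac1{6\pi^2}\int_{\R^3}b(x)^q\,dx\Big)^{1/q},
\qquad C_\delta=4\pi\,\Gamma(2+\delta)\sin\frac{\pi\delta}2 .
\end{equation}
\end{theorem}

The case $\sigma=0$ gives the occupation numbers, and $\sigma=1/2$ gives the kinetic energy density operator. As in the nonrelativistic theory, the limit can vanish for symmetry reasons, for instance when all spins are parallel. The next result shows that the exponents are attained for every $N$.

\begin{theorem}[Positivity of the coefficient]\label{thm:pos}\leavevmode
\begin{enumerate}
\item Let $N=2$ and let $\psi$ be a strictly positive function times a nonzero vector in $\C^m$. Then $b>0$ almost everywhere.
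\item Fix $N\ge2$ and $V$, and restrict $H$ to $\bigwedge^NL^2(\R^3;\C^2)$. For all sufficiently small $\alpha>0$, the bottom of the spectrum is a discrete eigenvalue, and $b\not\equiv0$ for every ground state.
\end{enumerate}
\end{theorem}

By the Perron--Frobenius theorem \cite[Section XIII.12]{RS78}, part (1) covers the ground states of two-electron atoms and molecules.

\subsection{Proof of Theorems~\ref{thm:cusp} and~\ref{thm:main}}\label{ss:proof}

The proof rests on three statements, which we prove in the later sections. We write $X\lesssim Y$ if $X\le CY$ with an inessential constant, and $\|\cdot\|$ for $L^2$-norms. Let $B_R=\{|x|<R\}\subset\R^3$. Fix a radial $\theta\in C_c^\infty(B_2)$ with $0\le\theta\le1$ and $\theta=1$ on $B_1$, and set
\[
\theta_R=\theta(\cdot/R),\qquad \omega(r)=\theta(r)|r|^\delta,\qquad s=\tfrac32+\delta\in(\tfrac32,2),\qquad d(x)=\min\{1,\min_k|x-R_k|\}.
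\]

The first statement is a pointwise bound in product form.

\begin{proposition}\label{prop:pointwise}
There is $\eta\in(0,1)$ such that $|\psi|\le C\prod_{j=1}^Nw(x_j)$ with $w(x)=d(x)^{-\eta}e^{-a|x|}$. The constant depends only on $N$, $V$, $a$ and upper bounds for $E$ and the norm in \eqref{eq:decay}.
\end{proposition}

We regard functions on $\R^{3N}$ as functions of $x_1$ with values in $\cH=L^2(\R^{3N-3};\C^m)$. Accordingly $p=-i\nabla_{x_1}$ and $H^t=H^t(\R^3;\cH)$. For $t>0$ let $\cB^t$ be the Besov space with norm
\[
\|F\|_{\cB^t}=\|F\|+\sup_{\lambda\ge1}\lambda^t\|\one_{|p|>\lambda}F\|,
\]
and let $\cB^t_0$ be the closed subspace on which $\lambda^t\|\one_{|p|>\lambda}F\|\to0$ as $\lambda\to\infty$. Note that $H^{t'}\subset\cB_0^t$ for $t'>t$. The substitution $x_1=x_j+r$ is unitary and commutes with $p$, so it preserves all these spaces.

The second statement is the core of the paper.

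\begin{theorem}[Local structure]\label{thm:local}
Let $x_0\in\Omega$, $\ell=d(x_0)/20$, $\chi\in C_c^\infty(B_1)$, and
\[
v(x_1,\hx)=\ell^{3N/2}\chi(x_1)\,\psi(x_0+\ell x_1,\dots,x_0+\ell x_N).
\]
Then $\|v\|_{\cB^s}\lesssim\ell^{3/2}w(x_0)$. The constant is independent of $x_0$ and involves only bounds on finitely many derivatives of $\chi$. Moreover, there are $\zeta_2,\dots,\zeta_N\in\cH$ such that
\begin{gather}
\big\|\one_{|x_1-x_j|<\eps}\big(v-\omega(x_1-x_j)\zeta_j\big)\big\|=o(\eps^s)\quad\text{as }\eps\to0,\label{eq:loc1}\\
v-\sum_{j=2}^N\omega(x_1-x_j)\zeta_j\in\cB_0^s.\label{eq:loc2}
\end{gather}
\end{theorem}

The third statement concerns approximation by functions of rank at most $n$, that is, by sums of $n$ products $f(x_1)g(\hx)$. Fix $\sigma\in[0,1/2]$. Put $\tau=(s-\sigma)/3$, so that $1/q=1+2\tau$, and $\vartheta=1/(1+\tau)$. For $F\in H^\sigma$ let
\[
e_n(F)=\inf_{\operatorname{rank}G\le n}\|T_1^\sigma(F-G)\|,\qquad D^+(F)=\limsup_{n\to\infty}n^\tau e_n(F),\qquad D^-(F)=\liminf_{n\to\infty}n^\tau e_n(F).
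\]
The Schmidt decomposition gives $e_n(F)^2=\sum_{k>n}\lambda_k(T^\sigma\gamma_FT^\sigma)$. Since the $\lambda_k$ are monotone, \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
D^+(\psi)=D^-(\psi)=I(b),\qquad I(b):=\frac{C_\delta}{\sqrt{2\tau}}\Big(\frac1{6\pi^2}\int b^q\Big)^{1/(2q)} .
\end{equation}
Clearly $e_{n+n'}(F+G)\le e_n(F)+e_{n'}(G)$. Optimizing the ratio $n/n'$, we obtain
\begin{equation}\label{eq:pert}
\big|D^\pm(F)^\vartheta-D^\pm(G)^\vartheta\big|\le D^+(F-G)^\vartheta
\end{equation}
whenever $D^+(F)$ and $D^+(G)$ are finite. Likewise, suppose that $e_n(F_Q)\le a_Q(1+n)^{-\tau}$ for all $n\ge0$ and that $\Sigma=\sum_Qa_Q^\vartheta<\infty$. Approximating $F_Q$ with rank $\lfloor na_Q^\vartheta/\Sigma\rfloor$ gives
\begin{equation}\label{eq:sum}
D^+\Big(\sum_QF_Q\Big)^\vartheta\le\sum_Qa_Q^\vartheta .
\end{equation}

\begin{proposition}\label{prop:rank}\leavevmode
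\begin{enumerate}
\item If $F\in\cB^s$ vanishes for $|x_1|>R$, then $e_n(F)\le C_R(1+n)^{-\tau}\|F\|_{\cB^s}$. If in addition $F\in\cB^s_0$, then $D^+(F)=0$.
\item Let $F=\sum_{j\ge2}\omega(x_1-x_j)\zeta_j$, where $\zeta_j\in\cH$ vanishes for large $|x_j|$. Then $D^\pm(F)=I(b_\zeta)$, where $b_\zeta$ is given by \eqref{eq:b} with $\zeta_j$ in place of $\xi_j$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Every $\chi\in C_c^\infty(\Omega)$ is a finite sum of smooth functions supported in balls $x_0+B_{d(x_0)/20}$. We apply Theorem~\ref{thm:local} to these and undo the scaling. This changes the cutoff in $\omega$, but the difference is smooth and vanishes near the origin. Thus $v=\chi(x_1)\psi$ lies in $\cB^s$ and satisfies \eqref{eq:loc1} and \eqref{eq:loc2} with certain $\zeta_j^\chi$. They are determined uniquely by \eqref{eq:loc1}, whence $\zeta_j^{\chi\chi'}=\chi'(x_j)\zeta_j^\chi$. Consequently $\zeta_j^\chi=\chi(x_j)\xi_j$ with a function $\xi_j$ independent of $\chi$.

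Let $\chi=1$ near $S$ and $F(r)=v(x_j+r,\hx)-\omega(r)\zeta_j^\chi$. Since $F\in\cB^s$, a dyadic decomposition in $p$ and the Cauchy--Schwarz inequality give
\[
\|F(r)-F(r')\|_\cH\lesssim\sum_{n\ge0}2^{-n\delta}\min\{1,2^n|r-r'|\}\lesssim|r-r'|^\delta .
\]
Fix $t>0$. If $\|F(r)\|_\cH\ge t|r|^\delta$, then $\|F\|_\cH\ge t|r|^\delta/2$ on a ball about $r$ whose radius is a fixed multiple of $|r|$. For small $r\ne0$ this contradicts \eqref{eq:loc1}. Hence $\|F(r)\|_\cH=o(|r|^\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a Whitney partition of unity $\sum_{Q=1}^\infty\chi_Q=1$ on $\Omega$. Here $\chi_Q\ge0$ is supported in $x_Q+B_{\ell_Q}$ with $\ell_Q=d(x_Q)/20$, these balls have bounded overlap, and $|\partial^\beta\chi_Q|\lesssim\ell_Q^{-|\beta|}$. Scaling by $\ell\le1$ costs at most a factor $\ell^{-\sigma}$ in $e_n$. So Theorem~\ref{thm:local} and Proposition~\ref{prop:rank}(1) yield
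\[
e_n(\chi_Q\psi)\le a_Q(1+n)^{-\tau},\qquad a_Q=C\,\ell_Q^{3/2-\eta-\sigma}e^{-a|x_Q|}.
\]
As $\eta+\sigma<3/2$, we have $\sum_Qa_Q^\vartheta<\infty$. Let $\chi^{(J)}=\sum_{Q\le J}\chi_Q$. By \eqref{eq:sum} and \eqref{eq:pert}, the numbers $D^\pm(\psi)$ are finite and equal $\lim_JD^\pm(\chi^{(J)}\psi)$. By \eqref{eq:loc2}, \eqref{eq:pert} and Proposition~\ref{prop:rank}, $D^\pm(\chi^{(J)}\psi)=I((\chi^{(J)})^2b)$. Monotone convergence gives \eqref{eq:goal}, and with it $\int b^q<\infty$.
\end{proof}

\subsection{Discussion of the main results}

\subsubsection{Comparison with earlier results}

In the nonrelativistic case, Kato's theorem was refined by Fournais, M.~and T.~Hoffmann-Ostenhof and S\o rensen \cite{FHHS09}. The $k^{-8/3}$ law was found for two electrons by Cioslowski and Pr\k{a}tnicki \cite{CP19} and proved for all $N$ in \cite{Sob22a}. The $k^{-2}$ law for the kinetic energy density operator is from \cite{Sob22b}. The most complete results, which include antisymmetric functions, are due to Fournais and Sobolev \cite{FS26}. In all these works the exponents are independent of the coupling constants. In contrast, ours depend on $\alpha$, and if $b\not\equiv0$, then $\psi$ is not Lipschitz even away from the nuclei.

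For \eqref{eq:H} with $N\ge2$, Fournais and S\o rensen \cite{FS10} proved that the one-electron density is smooth away from the nuclei. The singularity at a nucleus is understood for one electron by work of Jakubowski, Kaleta and Szczypkowski \cite{JKS23}, and for noninteracting electrons by work of Frank and Merz \cite{FM26}. None of these papers treats the coalescence of two electrons. The analog of $\delta$ for an isolated pair with attractive interaction appears in the physics literature \cite{DD83}. Coalescence conditions for Dirac-type models have been derived formally in quantum chemistry \cite{Kut89,LSL12}.

Our passage from regularity to eigenvalue asymptotics, through a model operator and the Birman--Solomyak formula, follows the plan of \cite{Sob22a}. Besov spaces were used for this purpose in \cite{Sob25,FMNS26,FS26}. To reach Theorem~\ref{thm:local}, we first derive a weighted estimate from a heat kernel comparison and then convert it into smoothness. This order of steps is borrowed from the comparison of Sobolev norms for Hardy operators \cite{KMVZZ18,FMS21}. The main new point is Proposition~\ref{prop:pair}, in which the remaining $N-2$ electrons enter only as an arbitrary semibounded operator. Because of this, we never have to resolve collisions of three or more particles.

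\subsubsection{Impact and scope}

Theorem~\ref{thm:main} limits the accuracy of every variational method built on finitely many orbitals. In Section~\ref{s:appl} we show that the energy error with $n$ orbitals is at least of order $n^{-2(1+\delta)/3}$. The nonrelativistic $k^{-2}$ law corresponds to the order $n^{-1}$.

We do not treat $\kappa_k=2/\pi$, $\alpha\ge3$, or Dirac-type models. If $b\equiv0$, our result is only $\lambda_k=o(k^{-1/q})$. We also give no remainder estimate in \eqref{eq:main}.

\subsection*{Organization}

Section~\ref{s:heat} contains heat kernel estimates and the proof of Proposition~\ref{prop:pointwise}. Section~\ref{s:pair} treats a single colliding pair. We prove Theorem~\ref{thm:local} in Section~\ref{s:local}, Proposition~\ref{prop:rank} in Section~\ref{s:rank}, and Theorem~\ref{thm:pos} in Section~\ref{s:pos}. Section~\ref{s:appl} contains the application. Two auxiliary lemmas are proved in the appendix.

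\section{Estimates involving the heat kernel}\label{s:heat}

We recall that
\begin{equation}\label{eq:levy}
Tu(x)=u(x)+\mathrm{p.v.}\!\int(u(x)-u(y))\nu(x-y)\,dy,\qquad \nu(z)+|z||\nabla\nu(z)|\lesssim|z|^{-4}e^{-|z|/2},
\end{equation}
where $\nu(z)=K_2(|z|)/(2\pi^2|z|^2)>0$ with the modified Bessel function $K_2$. Moreover, $T-|p|$ is convolution with a probability density \cite[Lemma 2]{Ryz02}. For a spherical harmonic $Y_l$ of degree $l$ and $-2<\re z<0$, the formula for the Fourier transform of homogeneous functions gives
\begin{equation}\label{eq:Lambda}
|p|\big(|x|^zY_l\big)=\Lambda_l(z)|x|^{z-1}Y_l,\qquad
\Lambda_l(z)=2\,\frac{\Gamma(\frac{l+3+z}2)\Gamma(\frac{l+1-z}2)}{\Gamma(\frac{l+2+z}2)\Gamma(\frac{l-z}2)}.
\end{equation}
In particular $\Lambda_0(z)=-(1+z)\tan(\pi z/2)$. Since $\Lambda_0(-\eta)\to2/\pi$ as $\eta\to1$, we can fix $\eta,\mu\in(0,1)$ with $\max_k\kappa_k<\mu\Lambda_0(-\eta)$. With $\langle x\rangle=(1+|x|^2)^{1/2}$ and $0\le\beta\le1/2$, let
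\[
\varphi_\beta(x)=e^{-\beta\langle x\rangle}+\sum_k\theta(x-R_k)|x-R_k|^{-\eta}.
\]
This function is comparable to $d(x)^{-\eta}e^{-\beta|x|}$. For one nucleus, sharper versions of the next lemma are in \cite{JKS23}. We include a short proof based on desingularizing weights \cite{MS04}.

\begin{lemma}\label{lem:heat}
There is $C_0>0$ such that $V\le\mu(T+C_0)$ as forms. The operator $h=T-V$ generates a positivity preserving semigroup, and
\[
e^{-h}\varphi_\beta\lesssim\varphi_\beta,\qquad e^{-h}(x,y)\lesssim\varphi_0(x)\varphi_0(y).
\]
\end{lemma}

\begin{proof}
The function $|p|((1-\theta)|x|^{-\eta})$ is bounded. Hence $T(\theta|x|^{-\eta})\ge\Lambda_0(-\eta)|x|^{-\eta-1}-C$. By \eqref{eq:levy} we also have $T(\theta|x|^{-\eta})\ge-Ce^{-|x|/2}$ for $|x|\ge3$, and $|Te^{-\beta\langle x\rangle}|\lesssim e^{-\beta\langle x\rangle}$. Near $R_k$, $V\varphi_\beta=\kappa_k|x-R_k|^{-\eta-1}+O(|x-R_k|^{-1})$. Therefore
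\[
(T+C_0)\varphi_\beta\ge\mu^{-1}V\varphi_\beta
\]
for large $C_0$. For $\lambda\ge C_0$ the operator $G=(T+\lambda)^{-1}$ has a positive integrable kernel, so
\[
\varphi_\beta\ge\mu^{-1}GV\varphi_\beta+(\lambda-C_0)G\varphi_\beta.
\]
The Schur test with $V^{1/2}\varphi_\beta$ gives $\|V^{1/2}GV^{1/2}\|\le\mu$, which is the form bound. Thus $(h+\lambda)^{-1}=\sum_{n\ge0}(GV)^nG$ preserves positivity. Iterating the last display yields $(\lambda-C_0)(h+\lambda)^{-1}\varphi_\beta\le\varphi_\beta$, and the exponential formula gives $e^{-t(h+C_0)}\varphi_\beta\le\varphi_\beta$.

It follows that $\varphi_0^{-1}e^{-t(h+C_0)}\varphi_0$ is a symmetric sub-Markovian semigroup in $L^2(\varphi_0^2dx)$. Since $\varphi_0\ge1$, its form satisfies
\[
\langle\varphi_0u,(h+C_0)\varphi_0u\rangle\gtrsim\|\varphi_0u\|_{H^{1/2}}^2\gtrsim\|\varphi_0u\|_{L^3}^2\ge\|u\|^2_{L^3(\varphi_0^2dx)}.
\]
By Varopoulos' theorem \cite[Theorem 2.4.2]{Dav89}, this Sobolev inequality implies that the semigroup maps $L^1(\varphi_0^2dx)$ to $L^\infty$ with norm $O(t^{-3})$. This is the kernel bound.
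\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Let $\mathsf k=(e^{-h})^{\otimes N}$ and $\Phi_\beta=\prod_j\varphi_\beta(x_j)$. The repulsion is nonnegative, so the Trotter formula gives $|\psi|\le e^E\,\mathsf k|\psi|$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:heat},
\[
(\mathsf k|\psi|)^2\le(\mathsf k\Phi_{2a})\;\mathsf k\big(|\psi|^2/\Phi_{2a}\big)\lesssim\Phi_{2a}\Phi_0\int|\psi|^2\,\Phi_0/\Phi_{2a}.
\]
The integral is finite by \eqref{eq:decay}, and $\varphi_{2a}\varphi_0\lesssim w^2$.
\end{proof}

\section{Estimates for a colliding pair}\label{s:pair}

In this section $r\in\R^3$ is the relative coordinate of a pair, $p=-i\nabla_r$, and $H^t$ refers to smoothness in $r$. Functions of $r$ may take values in a separable Hilbert space. Let
\[
L=2|p|+\frac{\alpha}{|r|},\qquad \|f\|_\cX=\|f\|+\||r|^{-1}f\|,
\]
and let $\cX$ be the space on which this norm is finite. By Hardy's inequality, $H^1\subset\cX$.

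\subsection{The homogeneous operator}

Write $\hat u(p)=\int u(r)e^{-ip\cdot r}dr$. As $|p|\to\infty$ we have, up to rapidly decaying errors,
\begin{equation}\label{eq:FT}
\hat\omega(p)=-C_\delta|p|^{-3-\delta},\qquad
(\omega/|r|)^\wedge(p)=4\pi\,\Gamma(1+\delta)\cos\frac{\pi\delta}2\;|p|^{-2-\delta}.
\end{equation}
Hence $\omega\in\cB^s$ and $\omega/|r|\in\cB^{s-1}$. By \eqref{eq:delta} the leading terms cancel in the Fourier transform of $L\omega$, so that
\begin{equation}\label{eq:Lomega}
L\omega\in H^1 .
\end{equation}
The next lemma shows that $|r|^\delta$ is the only possible leading behavior. Its proof is a contour shift in the manner of Kondrat'ev \cite{Kon67}. For later use we allow $\alpha=\delta=0$.

\begin{lemma}\label{lem:mellin}
Let $0\le\alpha<3$, $u\in H^1$, and $f=Lu\in\cX$. Set
\[
\xi=\frac1{8\pi|\Lambda_0'(\delta)|}\int_{\R^3}|r|^{-2-\delta}f(r)\,dr .
\]
Then $\|\xi\|+\big\||r|^{-2}\big(u-\one_{|r|<1}|r|^\delta\xi\big)\big\|\le C_\alpha\|f\|_\cX$.
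\end{lemma}

\begin{proof}
The bound on $\xi$ follows from the Cauchy--Schwarz inequality, since $\delta<1/2$. Let $\tilde u(z)=\int_0^\infty t^{-z-1}u(t\,\cdot)\,dt$ be the Mellin transform, with values in the $L^2$-space of the unit sphere. Its $L^2$-norm on the line $\re z=\beta$ equals $\sqrt{2\pi}\,\||r|^{-\beta-3/2}u\|$. Let $\Lambda(z)$ act as $\Lambda_l(z)$ on spherical harmonics of degree $l$. The operator $|p|^{-1}$ has the homogeneous kernel $(2\pi^2)^{-1}|r-r'|^{-2}$, so the Mellin transform diagonalizes it; see \cite{Her77,Yaf99}. By \eqref{eq:Lambda}, the equation $Lu=f$ becomes
\[
(2\Lambda(z)+\alpha)\tilde u(z)=F(z)\quad\text{on }\re z=-\tfrac12,
\]
where $F$ is the Mellin transform of $|r|f$. As $f\in\cX$, the function $F$ is holomorphic in the strip $|\re z|<1/2$, and its $L^2$-norms on vertical lines are $\lesssim\|f\|_\cX$.

By Lemma~\ref{lem:symbol}, $(2\Lambda(z)+\alpha)^{-1}$ has exactly one pole in the closed strip, and it is bounded outside any neighborhood of this pole. The pole is simple, lies at $z=\delta$, and belongs to $l=0$. Since $\Lambda_0'(\delta)<0$, our choice of $\xi$ makes
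\[
(2\Lambda(z)+\alpha)^{-1}F(z)-\frac{\xi}{\delta-z}
\]
holomorphic in the strip. Its $L^2$-norms on vertical lines are $\lesssim\|f\|_\cX$; near $\delta$ this follows from the maximum principle. On $\re z=-1/2$ it is the Mellin transform of $u-\one_{|r|<1}|r|^\delta\xi$. The Paley--Wiener theorem now gives the weighted bound corresponding to $\beta=1/2$.
\end{proof}

\subsection{The pair coupled to the other electrons}

Let $0<\ell\le1$ and $\sT=\sqrt{\ell^2-\Delta}$. Let $K\ge1$ be any self-adjoint operator in a separable Hilbert space $\cG$. We consider the form sum
\[
A=\sT_1+\sT_2+\frac{\alpha}{|x_1-x_2|}+K\quad\text{in }L^2(\R^6;\cG).
\]
We use the coordinates $r=x_1-x_2$ and $x_2$, and view functions as functions of $r$ with values in $L^2(\R^3;\cG)$. Let $P=-i\nabla_{x_2}$ at fixed $r$. Then $\sT_1=\sqrt{\ell^2+p^2}$ and $\sT_2=e^{iP\cdot r}\sT_1e^{-iP\cdot r}$. Consequently
\begin{equation}\label{eq:W}
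A=L+W+K,\qquad W=\sqrt{\ell^2+p^2}+\sqrt{\ell^2+(p-P)^2}-2|p|,\qquad |W|\le|P|+2 .
\end{equation}

\begin{proposition}\label{prop:pair}
There is a bounded linear map $\Xi:\cX\to L^2(\R^3;\cG)$ such that, for $f\in\cX$ and $u=A^{-1}f$,
\begin{align}
\|\one_{|r|<\eps}u\|&\le C_\alpha\,\eps^s\|f\|_\cX\quad\text{for }0<\eps\le1,\label{eq:pair1}\\
\|\one_{|r|<\eps}(u-|r|^\delta\,\Xi f)\|&=o(\eps^s)\quad\text{as }\eps\to0.\label{eq:pair2}
\end{align}
The constant $C_\alpha$, and hence the bound on $\Xi$, is independent of $\ell$ and $K$.
\end{proposition}

\begin{proof}
By subordination, the kernel of $e^{-t\sT}$ is positive and at most that of $e^{-t|p|}$. The factors $e^{\pm iP\cdot r}$ and $e^{-t(K-1)}$ are contractions for each fixed $r$. Thus
\[
\big\|(e^{-t(\sT_1+\sT_2+K)}f)(r)\big\|\le\big(e^{-t(2|p|+1)}\phi\big)(r),\qquad \phi(r):=\|f(r)\|.
\]
The Trotter formula and integration in $t$ give the pointwise bounds
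\[
\|u(r)\|\le U(r)\le\big((2|p|+1)^{-1}\phi\big)(r),\qquad U:=(L+1)^{-1}\phi .
\]
By Hardy's inequality, $\|u\|_\cX\le\|U\|_\cX\lesssim\|f\|$. So the Coulomb terms in the equations for $u$ and $U$ are in $L^2$, and therefore $u,U\in H^1$. Since $LU=\phi-U\in\cX$ and $s<2$, Lemma~\ref{lem:mellin} applied to $U$ proves \eqref{eq:pair1}.

The projections $\Pi_n=\one_{|P|+K\le n}$ act on the values of our functions and commute with $A$. By \eqref{eq:W},
\[
L\Pi_nu=\Pi_nf-(W+K)\Pi_nu .
\]
The operator $(W+K)\Pi_n$ is bounded and commutes with $p$, so the last term is in $H^1\subset\cX$. By Lemma~\ref{lem:mellin} there is $\zeta^{(n)}$ with $\|\one_{|r|<\eps}(\Pi_nu-|r|^\delta\zeta^{(n)})\|=O(\eps^2)=o(\eps^s)$. Now \eqref{eq:pair1} implies
\[
\|\zeta^{(n)}-\zeta^{(n')}\|\lesssim\|(\Pi_n-\Pi_{n'})f\|_\cX,\qquad
\sup_{\eps\le1}\eps^{-s}\|\one_{|r|<\eps}(u-\Pi_nu)\|\lesssim\|f-\Pi_nf\|_\cX.
\]
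As $\Pi_nf\to f$ in $\cX$, the limit $\Xi f=\lim_n\zeta^{(n)}$ exists and satisfies \eqref{eq:pair2}.
\end{proof}

\section{Proof of the local structure theorem (Theorem~\ref{thm:local})}\label{s:local}

All constants in this section are independent of $x_0$. Set
\[
u(x_1,\hx)=\ell^{3(N-1)/2}w(x_0)^{-1}\psi(x_0+\ell x_1,\dots,x_0+\ell x_N).
\]
After division by $\ell^{3/2}w(x_0)$, we may take $v=\chi(x_1)u$, and the bound to be proved is $\|v\|_{\cB^s}\lesssim1$.

The function $u$ is an eigenfunction, with eigenvalue $\ell E$, of \eqref{eq:H} with $T$ replaced by $\sT$ and $V$ by $\sV(x)=\ell V(x_0+\ell x)$. The off-diagonal kernel of $\sT$ is $-\nu_\ell(x-y)$, where $\nu_\ell(z)=\ell^4\nu(\ell z)$. By Proposition~\ref{prop:pointwise},
\begin{equation}\label{eq:upoint}
|u|\lesssim w_1(x_1)\prod_{j\ge2}w_2(x_j),\qquad w_1(x)=\frac{w(x_0+\ell x)}{w(x_0)},\quad w_2(x)=\ell^{3/2}w(x_0+\ell x).
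\end{equation}
The rescaled nuclei $R_k'=(R_k-x_0)/\ell$ lie outside $B_{20}$, so $\sV$, $\nabla\sV$, $w_1$ and $w_2$ are uniformly bounded on $B_{10}$. Also $\|w_2\|=\|w\|$ and $w_1(y)\lesssim e^{a\ell|y|}(1+\sum_k|y-R_k'|^{-\eta})$. It follows that
\begin{equation}\label{eq:wint}
\int_{|y|\ge1}|y|^{-4}e^{-\ell|y|/2}w_1(y)\,dy\lesssim1,\qquad \sup_{|x|\le4}\int\frac{w_2(y)^2}{|x-y|^2}\,dy\lesssim1 .
\end{equation}

Let $K'$ and $K$ be the rescaled Hamiltonians of the electrons $2,\dots,N$ and $3,\dots,N$, respectively, each increased by the same constant $C_1$. For $N=2$ this means $K=C_1$. By scaling we can choose $C_1$ independent of $x_0$ so that $K',K\ge1$. Let $\cA=\sT_1+K'$. This operator commutes with $p$, and $\|(|p|+1)\cA^{-1}\|\le1$. Hence
\begin{equation}\label{eq:Ainv}
\cA^{-1}\text{ maps }L^2\to H^1,\quad H^1\to H^2,\quad \cB^{s-1}\to\cB^s,\quad \cB^{s-1}_0\to\cB^s_0,
\end{equation}
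with uniformly bounded norms. Since $u\in H^{1/2}(\R^{3N})$, the equations below hold in $H^{-1/2}(\R^{3N})$.

\medskip\noindent\textbf{Step 1: Localization in $x_1$.}
The eigenvalue equation gives
\begin{equation}\label{eq:Av}
\cA v=g-\alpha\sum_{j\ge2}\frac{v}{|x_1-x_j|},\qquad g=(\ell E+C_1+\sV(x_1))v+[\sT_1,\chi]u .
\end{equation}
We claim that
\begin{equation}\label{eq:H1}
\|v\|_{H^1}+\|g\|_{H^1}\lesssim1 .
\end{equation}
The symbol of $\sT$ has Lipschitz constant one. Therefore
\begin{equation}\label{eq:comm}
\|[\sT,\chi]\|\lesssim\int|p|\,|\hat\chi(p)|\,dp ,
\end{equation}
and $[\sT,\chi]$ is also bounded on $H^1$, because $\nabla[\sT,\chi]=[\sT,\nabla\chi]+[\sT,\chi]\nabla$. If $\chi'=1$ near the support of $\chi$, then
\[
[\sT_1,\chi]u=[\sT_1,\chi]\chi'u+\chi(x_1)\int\nu_\ell(x_1-y)(1-\chi'(y))\,u(y,\cdot)\,dy .
\]
We use this twice. Each time the last term is bounded in $H^1$ by \eqref{eq:levy}, \eqref{eq:upoint} and \eqref{eq:wint}. First replace $\chi$ by $\theta_2$ and take $\chi'=\theta_5$. By \eqref{eq:upoint} and \eqref{eq:wint}, the right side of the equation in \eqref{eq:Av} is bounded in $L^2$. Hence $\|\theta_2u\|_{H^1}\lesssim1$. Then take the given $\chi$ and $\chi'=\theta_2$. This proves \eqref{eq:H1}.

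\medskip\noindent\textbf{Step 2: The order of vanishing.}
We treat $j=2$; the other values of $j$ are identical. In the notation of Section~\ref{s:pair}, equation \eqref{eq:Av} reads $Av=f_0$, where
\[
f_0=g+\sV(x_2)v-\alpha\sum_{j\ge3}\Big(\frac1{|x_1-x_j|}+\frac1{|x_2-x_j|}\Big)v .
\]
We have
\begin{equation}\label{eq:f0}
\|\one_{|r|<2}f_0\|_\cX\lesssim1 .
\end{equation}
For $g$ this follows from \eqref{eq:H1} and Hardy's inequality. In the other terms $|x_1|\le1$ and $|x_2|\le3$. We insert \eqref{eq:upoint}, integrate over $x_3,\dots,x_N$ using \eqref{eq:wint}, and note that $|r|^{-2}$ is locally integrable.

Next, $A(\theta(r)v)=f:=\theta(r)f_0+[\sT_1+\sT_2,\theta(r)]v$. Since $\sT_2=e^{iP\cdot r}\sT_1e^{-iP\cdot r}$, the bound \eqref{eq:comm} holds for the commutators of both $\sT_1$ and $\sT_2$ with functions of $r$. For the same reason,
\begin{equation}\label{eq:offdiag}
\|(\sT_iF)(r)\|_\cH\lesssim\int|r-r'|^{-4}\|F(r')\|_\cH\,dr'\qquad(i=1,2)
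\end{equation}
whenever $F$ vanishes near $r$. Thus the commutator term in $f$ is bounded in $L^2$. For $|r|<1/2$ it equals $-(\sT_1+\sT_2)(1-\theta)v$, whose $\cH$-norm is $\lesssim\|v\|$ at each such $r$. Consequently
\begin{equation}\label{eq:f}
\|f\|_\cX\lesssim1 .
\end{equation}
Proposition~\ref{prop:pair} now gives \eqref{eq:loc1} with $\zeta_2=\Xi f$ and $\|\zeta_2\|\lesssim1$. It also gives
\begin{equation}\label{eq:M0}
\|\one_{|r|<\eps}v\|\lesssim\eps^s\quad\text{for all }\eps>0,
\end{equation}
the case $\eps>1$ being trivial.

\medskip\noindent\textbf{Step 3: A gradient bound.}
We show that
\begin{equation}\label{eq:M1}
\|\one_{|r|<\eps}\nabla_rv\|\lesssim\eps^{s-1}\quad\text{for all }\eps>0 .
\end{equation}
By \eqref{eq:H1} we may assume $\eps\le1$. With $\theta_\eps=\theta_\eps(r)$,
\[
(\sT_1+\sT_2+K)\theta_\eps v=\theta_\eps f_0-\alpha\frac{\theta_\eps v}{|r|}+[\sT_1+\sT_2,\theta_\eps]\one_{|r|<4\eps}v-\theta_\eps(\sT_1+\sT_2)\one_{|r|\ge4\eps}v .
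\]
We estimate the four terms in $L^2$. The first is $O(\eps)$ by \eqref{eq:f0}. The second is $O(\eps^{s-1})$, as we see by summing \eqref{eq:M0} over dyadic shells. The third is $O(\eps^{-1}\eps^s)$ by \eqref{eq:comm} and \eqref{eq:M0}. By \eqref{eq:offdiag} and \eqref{eq:M0}, the fourth is at most a constant times
\[
\eps^{3/2}\int_{|r|\ge4\eps}|r|^{-4}\|v(r)\|_\cH\,dr\lesssim\eps^{3/2}\sum_{n\ge0}(2^n\eps)^{s-5/2}\lesssim\eps^{s-1}.
\]
Since $\||p|(\sT_1+\sT_2+K)^{-1}\|\le1$, we obtain $\|\nabla_r(\theta_\eps v)\|\lesssim\eps^{s-1}$, and \eqref{eq:M1} follows.

\medskip\noindent\textbf{Step 4: Smoothness of the Coulomb term.}
Let $G_j=(v-\omega(x_1-x_j)\zeta_j)/|x_1-x_j|$. The function $\omega\zeta_2$ obeys the bounds \eqref{eq:M0} and \eqref{eq:M1} as well. Summing over dyadic shells and using $1<s<2$, we find
\[
\|\theta_\eps G_2\|\lesssim\eps^{s-1},\qquad \|\nabla_r((1-\theta_\eps)G_2)\|\lesssim\eps^{s-2}.
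\]
By \eqref{eq:loc1}, the first quantity is even $o(\eps^{s-1})$ as $\eps\to0$. For $t\ge1$ and $\eps=t/\lambda$ we get
\[
\lambda^{s-1}\|\one_{|p|>\lambda}G_2\|\le t^{s-1}\eps^{1-s}\|\theta_\eps G_2\|+Ct^{s-2}.
\]
The choice $t=1$ shows that $\|G_2\|_{\cB^{s-1}}\lesssim1$. Letting first $\lambda\to\infty$ and then $t\to\infty$ shows that $G_2\in\cB_0^{s-1}$. The same holds for every $G_j$.

\medskip\noindent\textbf{Step 5: Conclusion.}
By \eqref{eq:Av},
\[
v=\cA^{-1}\Big(g-\alpha\sum_{j\ge2}G_j\Big)+\sum_{j\ge2}\mathcal M_j\zeta_j,\qquad
\mathcal M_j\zeta:=-\alpha\cA^{-1}\Big(\frac{\omega(x_1-x_j)}{|x_1-x_j|}\,\zeta\Big).
\]
By \eqref{eq:Ainv}, \eqref{eq:H1} and Step 4, the first term lies in $\cB_0^s$ and has norm $\lesssim1$. By \eqref{eq:FT} and \eqref{eq:Ainv}, the maps $\mathcal M_j:\cH\to\cB^s$ are uniformly bounded. Hence $\|v\|_{\cB^s}\lesssim1$.

For \eqref{eq:loc2} it remains to show that $\omega\zeta-\mathcal M_2\zeta\in\cB_0^s$ for all $\zeta\in\cH$. Since $\cB^s_0$ is closed, we may assume $\zeta\in C_c^\infty$. Then $\omega\zeta\in H^1(\R^{3N})$, and $\zeta'=(K'-\sT_2)\zeta$ belongs to $\cH$. The operator $K'-\sT_2$ contains no derivatives in $x_1$ or $x_2$, so \eqref{eq:W} gives
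\[
\cA(\omega\zeta-\mathcal M_2\zeta)=(L\omega)\zeta+W(\omega\zeta)+\omega\zeta' .
\]
The right side is in $H^1$ by \eqref{eq:Lomega}, \eqref{eq:W} and $\omega\in H^1$. Thus $\omega\zeta-\mathcal M_2\zeta\in H^2\subset\cB_0^s$. \qed

\section{Proof of the approximation estimates (Proposition~\ref{prop:rank})}\label{s:rank}

\noindent\textbf{Proof of part (1).}
For $\lambda\ge1$ write $F=F_1+F_2$ with $F_1=\theta_R\one_{|p|\le\lambda}F$ and $F_2=\theta_R\one_{|p|>\lambda}F$. Since $\sigma<s<2$, dyadic summation gives
\[
\|F_1\|_{H^2}\lesssim\lambda^{2-s}\|F\|_{\cB^s},\qquad \|F_2\|_{H^\sigma}\lesssim\lambda^{\sigma-s}\|F\|_{\cB^s}.
\]
For $F\in\cB_0^s$ these norms are $o(\lambda^{2-s})$ and $o(\lambda^{\sigma-s})$. Expand $F_1$ in a Fourier series on $(-5R,5R)^3$, keep the frequencies of size at most $\lambda$, and multiply by $\theta_{2R}$. The result has rank $O(\lambda^3)$, and its distance from $F_1$ in $H^\sigma$ is $\lesssim\lambda^{\sigma-2}\|F_1\|_{H^2}$. Taking $\lambda$ to be a small multiple of $n^{1/3}$ proves both claims for large $n$. For bounded $n$ we use $e_n(F)\le\|F\|_{H^\sigma}$.

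\medskip\noindent\textbf{Proof of part (2).}
We use the following case of a theorem of Birman and Solomyak \cite[Theorem 2 and Remark 3]{BS77}; see also \cite[Section 3.3]{Sob22a}. If $0\le\rho\in C_c(\R^3)$, and $X\ge0$ is bounded with $X(p)=(c+o(1))|p|^{-3/q}$ at infinity, then
\begin{equation}\label{eq:BS}
\lim_{k\to\infty}k^{1/q}\lambda_k\big(\rho^{1/2}X(p)\rho^{1/2}\big)=c\,\Big(\frac1{6\pi^2}\int\rho^q\Big)^{1/q}.
\end{equation}

As long as the supports in $x_j$ stay in a fixed ball, $D^\pm(F)$ depends continuously on $\zeta_j\in\cH$, by part (1) and \eqref{eq:pert}. So does $I(b_\zeta)$, because $q<1$. We may therefore assume $\zeta_j\in C_c^\infty$. Expanding the product in the definition of $\gamma_F$ gives
\[
T^\sigma\gamma_FT^\sigma=Y(p)\,(b_\zeta+\mathcal S)\,Y(p),\qquad Y(p)=\langle p\rangle^\sigma\hat\omega(p).
\]
Here $b_\zeta$ acts by multiplication, and $\mathcal S$ collects the cross terms. The kernel $\mathcal S(x,y)$ is the sum over $i\ne j$ of $\zeta_i\cdot\overline{\zeta_j}$, evaluated at $x_i=x$ and $x_j=y$ and integrated over the other variables. It belongs to $C_c^\infty(\R^6)$, so the singular values of $\mathcal S$ decay faster than any power. By the Ky Fan inequalities, $\mathcal S$ does not affect the asymptotics. The nonzero eigenvalues of $Yb_\zeta Y$ are those of $b_\zeta^{1/2}Y^2b_\zeta^{1/2}$, and $Y(p)^2=(C_\delta^2+o(1))|p|^{-3/q}$ by \eqref{eq:FT}. Thus \eqref{eq:BS} gives $D^\pm(F)=I(b_\zeta)$. \qed

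\section{Proof of the positivity of the coefficient (Theorem~\ref{thm:pos})}\label{s:pos}

\noindent\textbf{Proof of part (1).}
We may assume $m=1$ and $\psi>0$. We use Proposition~\ref{prop:pair} with $\ell=1$, $\cG=\C$ and $K=1+|E|$. The operator $A^{-1}$ preserves positivity, and by \eqref{eq:pair2} so does $\Xi$. Let $f=\min\{1,|r|\}\psi\in\cX$. Then
\[
A\psi=\big(E+K+V(x_1)+V(x_2)\big)\psi\ge f .
\]
Hence $\psi\ge A^{-1}f$, and therefore $\xi_2\ge\Xi f\ge0$.

Suppose that $\Xi f=0$ on a set $S$. Then $\Xi g=0$ on $S$ whenever $|g|\le Cf$ for some $C$. Such $g$ are dense in $\cX$ because $f>0$. So every function in the range of $\Xi$ vanishes on $S$. But for $\zeta\in C_c^\infty(\R^3)$ we have $A(\omega\zeta)\in H^1\subset\cX$ by \eqref{eq:Lomega} and \eqref{eq:W}, and $\Xi A(\omega\zeta)=\zeta$. Thus $S$ is a null set, and $b=\xi_2^2>0$ almost everywhere.

\medskip\noindent\textbf{Proof of part (2).}
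The operator $h$ has infinitely many eigenvalues below its essential spectrum $[1,\infty)$. The lowest one is simple, with an eigenfunction $\phi_1>0$; see \cite{Her77,DL83}. So for $\alpha=0$ the bottom of the fermionic spectrum is a discrete eigenvalue. The repulsion is form bounded, so this persists for small $\alpha$.

Suppose that, along a sequence $\alpha\to0$, there are normalized ground states $\psi_\alpha$ with $b\equiv0$. By perturbation theory, a subsequence converges in $L^2$ to a normalized ground state $\psi_0$ of the operator with $\alpha=0$. By Lemma~\ref{lem:CT}, condition \eqref{eq:decay} holds uniformly, and hence so does Proposition~\ref{prop:pointwise}.

Fix $x_0$ and $\chi$ with $\chi(0)=1$, and form $v_\alpha$, $f_\alpha$ and $K_\alpha$ as in Section~\ref{s:local}. The proofs of \eqref{eq:H1} and \eqref{eq:f} did not use Proposition~\ref{prop:pair}, and they are uniform as $\alpha\to0$. For $\zeta\in C_c^\infty(\R^{3N-3};\C^m)$ let $U_\alpha(r)=\langle\zeta,\theta(r)v_\alpha(r)\rangle_\cH$. By \eqref{eq:W},
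\[
F_\alpha:=\Big(2|p|+\frac\alpha{|r|}\Big)U_\alpha=\langle\zeta,f_\alpha\rangle_\cH-\langle\zeta,(W+K_\alpha)\theta v_\alpha\rangle_\cH .
\]
The last term has $H^1$-norm at most $(\|(|P|+2)\zeta\|+\|K_\alpha\zeta\|)\|\theta v_\alpha\|_{H^1}\lesssim1$. Thus $F_\alpha$ is bounded in $\cX$ and $U_\alpha$ is bounded in $H^1$. As $U_\alpha\to U_0$ in $L^2$, we conclude that $U_0\in H^1$ and $F_\alpha\to2|p|U_0$ weakly in $\cX$.

Since $b\equiv0$, \eqref{eq:loc1} shows that $\|\one_{|r|<\eps}U_\alpha\|=o(\eps^s)$. So $\int|r|^{-2-\delta}F_\alpha\,dr=0$ by Lemma~\ref{lem:mellin}. As $\alpha\to0$, we have $|r|^{-2-\delta}\to|r|^{-2}$ in the norm of the dual of $\cX$. Therefore $\int|r|^{-2}\,|p|U_0\,dr=0$, and Lemma~\ref{lem:mellin} with $\alpha=0$ yields $|r|^{-2}U_0\in L^2$.

The function $\psi_0$ is a finite sum of products of $L^2$-orbitals. Hence $U_0$ is $\theta$ times a finite sum of convolutions of two $L^2$-functions, and so it is continuous. It follows that $U_0(0)=0$. As $\zeta$ was arbitrary, $\psi_0(x,x,x_3,\dots,x_N)=0$ for almost all $x$ near $x_0$ and almost all $x_3,\dots,x_N$. However,
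\[
\psi_0=(\phi_1\!\uparrow)\wedge(\phi_1\!\downarrow)\wedge\psi',
\]
where $\psi'\ne0$ is built from orbitals orthogonal to $\phi_1$. Take the component of $\psi_0(x,x,\cdot)$ in which the first two spins are $\uparrow$ and $\downarrow$. Its inner product with $\psi'$ is a nonzero multiple of $\phi_1(x)^2$. This is a contradiction. \qed

\section{Application to the approximation of the ground state energy}\label{s:appl}

We restrict $H$ to $\bigwedge^NL^2(\R^3;\C^2)$. For a space $\mathcal V\subset H^{1/2}(\R^3)$ of dimension $n\ge N/2$, let $E(\mathcal V)$ be the minimum of the energy over normalized states in $\bigwedge^N(\mathcal V\otimes\C^2)$. This is the full configuration interaction energy for the orbital space $\mathcal V$.

\begin{theorem}\label{thm:CI}
Suppose that the bottom $E$ of the spectrum is a discrete eigenvalue and that $b\not\equiv0$ for every ground state, as in the situations of Theorem~\ref{thm:pos}. Then there is $c>0$ such that
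\[
E(\mathcal V)-E\ge c\,n^{-2(1+\delta)/3}
\]
for all $n$ and all $n$-dimensional $\mathcal V$.
\end{theorem}

\begin{proof}
Take $\sigma=1/2$, so that $\tau=(1+\delta)/3$. We first show that $e_n(\psi)\gtrsim n^{-\tau}$ uniformly over normalized ground states. For each $n$, the function $e_n$ is continuous and positive on this compact set. If the claim failed, there would thus be $n_i\to\infty$ and $\psi_i\to\psi$ with $n_i^\tau e_{n_i}(\psi_i)\to0$. Expanding in a basis of the eigenspace and using Theorem~\ref{thm:main}, we get $e_n(\psi-\psi_i)\lesssim n^{-\tau}\|\psi-\psi_i\|$. Hence $n_i^\tau e_{2n_i}(\psi)\to0$, which contradicts $D^-(\psi)>0$.

Let $\phi$ be a minimizer for $E(\mathcal V)$, and let $\Pi$ be the projection onto the ground states. The rank of $\phi$ is at most $n$. By the spectral gap and Lemma~\ref{lem:heat},
\[
E(\mathcal V)-E\gtrsim\|T_1^{1/2}(\phi-\Pi\phi)\|^2\ge\max\{1-\|\Pi\phi\|^2,\ e_n(\Pi\phi)^2\}\gtrsim n^{-2\tau}.\qedhere
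\]
\end{proof}

\appendix

\section{Proofs of auxiliary statements}

\subsection{The Mellin symbol}

\begin{lemma}\label{lem:symbol}
Let $0\le\alpha<3$. In the strip $|\re z|\le1/2$, the functions $2\Lambda_l+\alpha$ are holomorphic and tend to infinity uniformly as $l+|\im z|\to\infty$. Their only zero there is a simple zero at $z=\delta$ for $l=0$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:Lambda} and Stirling's formula. The product formula for the Gamma function gives, with $y=(z+1)^2$,
\[
\Lambda_l(z)=\Lambda_l(-1)\prod_{n\ge0}\frac{1-y/(l+1+2n)^2}{1-y/(l+2+2n)^2},\qquad \Lambda_l(-1)>0 .
\]
If $z$ is in the strip and $\im z>0$, then $\im y>0$. The argument of the $n$-th factor is then minus the angle under which the interval $[(l+1+2n)^2,(l+2+2n)^2]$ is seen from $y$. These intervals are disjoint subsets of $(0,\infty)$, so the sum of the angles lies in $(0,\pi)$. Thus $\Lambda_l(z)$ is not real. By conjugation the same holds for $\im z<0$.

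For real $z\in[-1/2,1/2]$ we have $\Lambda_l(z)>0$ if $l\ge1$ or $z<0$. Finally, $\Lambda_0$ decreases on $[0,1/2]$ from $0$ to $-3/2$, with negative derivative.
\end{proof}

\subsection{Exponential decay}

Write $H_\alpha$ for \eqref{eq:H}, possibly restricted to a permutation symmetry class.

\begin{lemma}\label{lem:CT}
Let $E_0$ be a discrete eigenvalue of $H_{\alpha_0}$, where $\alpha_0\ge0$. There are $a,C>0$ such that $\|e^{a\sum_j|x_j|}\psi\|\le C\|\psi\|$ whenever $H_\alpha\psi=E\psi$ and $(\alpha,E)$ is close to $(\alpha_0,E_0)$.
\end{lemma}

\begin{proof}
We follow Combes and Thomas \cite{CT73}. For $|z|<1/2$, the operator $e^{z\langle x\rangle}Te^{-z\langle x\rangle}-T$ has the kernel
\[
\big(1-e^{z(\langle x\rangle-\langle y\rangle)}\big)\nu(x-y)=-z\,\nabla\langle x\rangle\cdot(x-y)\nu(x-y)+O\big(|x-y|^2e^{|z||x-y|}\nu(x-y)\big).
\]
The first term is a constant multiple of the kernel of $\nabla\langle x\rangle\cdot p\langle p\rangle^{-1}$. The second is dominated by an integrable function of $x-y$, by \eqref{eq:levy}. So this operator is bounded and analytic in $z$.

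Let $\Phi=\sum_j\langle x_j\rangle$. The Riesz projections $\Pi(\alpha,z)$ of $e^{z\Phi}H_\alpha e^{-z\Phi}$ for a small circle about $E_0$ are then bounded and analytic near $(\alpha_0,0)$. By O'Connor's lemma \cite[Section XIII.11]{RS78}, the finite-dimensional range of $\Pi(\alpha_0,0)$ lies in the domain of $e^{a\Phi}$ for small $a$. On this range, $e^{a\Phi}\Pi(\alpha,0)=\Pi(\alpha,a)e^{a\Phi}$ by analytic continuation from imaginary $z$. Finally, $\Pi(\alpha,0)$ maps this range onto its own range, with uniformly bounded inverse.
\end{proof}

\begin{thebibliography}{KMVZZ18}

\bibitem[BS77]{BS77} M.~Sh. Birman and M.~Z. Solomyak. Asymptotics of the spectrum of pseudodifferential operators with anisotropic-homogeneous symbols. \emph{Vestnik Leningrad. Univ.}, no.~13:13--21, 1977.

\bibitem[CP19]{CP19} J.~Cioslowski and F.~Pr\k{a}tnicki. Universalities among natural orbitals and occupation numbers pertaining to ground states of two electrons in central potentials. \emph{J. Chem. Phys.}, 151:184107, 2019.

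\bibitem[CT73]{CT73} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem[Dav89]{Dav89} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem[DD83]{DD83} B.~Durand and L.~Durand. Analytic solution of the relativistic Coulomb problem for a spinless Salpeter equation. \emph{Phys. Rev. D}, 28:396, 1983. Erratum: 50:6662, 1994.

\bibitem[DL83]{DL83} I.~Daubechies and E.~H. Lieb. One-electron relativistic molecules with Coulomb interaction. \emph{Comm. Math. Phys.}, 90:497--510, 1983.

\bibitem[FHHS09]{FHHS09} S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and T.~\O. S\o rensen. Analytic structure of many-body Coulombic wave functions. \emph{Comm. Math. Phys.}, 289:291--310, 2009.

\bibitem[FM26]{FM26} R.~L. Frank and K.~Merz. Sharp upper bounds for the density of relativistic atoms: Noninteracting case. arXiv:2604.04010, 2026.

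\bibitem[FMNS26]{FMNS26} R.~L. Frank, L.~Meng, P.~T. Nam, and H.~Siedentop. Eigenvalue asymptotics of M\"uller minimizers for atoms and molecules. arXiv:2604.18386, 2026.

\bibitem[FMS21]{FMS21} R.~L. Frank, K.~Merz, and H.~Siedentop. Equivalence of Sobolev norms involving generalized Hardy operators. \emph{Int. Math. Res. Not.}, 2021(3):2284--2303, 2021.

\bibitem[FS10]{FS10} S.~Fournais and T.~\O. S\o rensen. The electron densities of pseudorelativistic eigenfunctions are smooth away from the nuclei. \emph{Comm. Partial Differential Equations}, 35, 2010. arXiv:0811.4537.

\bibitem[FS26]{FS26} S.~Fournais and A.~V. Sobolev. Eigenvalue asymptotics for the one-particle density matrix and one-particle kinetic energy density operator. arXiv:2608.09570, 2026.

\bibitem[Her77]{Her77} I.~W. Herbst. Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. \emph{Comm. Math. Phys.}, 53:285--294, 1977.

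\bibitem[JKS23]{JKS23} T.~Jakubowski, K.~Kaleta, and K.~Szczypkowski. Bound states and heat kernels for fractional-type Schr\"odinger operators with singular potentials. \emph{Comm. Math. Phys.}, 403, 2023. arXiv:2208.00683.

\bibitem[Kat57]{Kat57} T.~Kato. On the eigenfunctions of many-particle systems in quantum mechanics. \emph{Comm. Pure Appl. Math.}, 10:151--177, 1957.

\bibitem[KMVZZ18]{KMVZZ18} R.~Killip, C.~Miao, M.~Visan, J.~Zhang, and J.~Zheng. Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential. \emph{Math. Z.}, 288:1273--1298, 2018.

\bibitem[Kon67]{Kon67} V.~A. Kondrat'ev. Boundary value problems for elliptic equations in domains with conical or angular points. \emph{Trudy Moskov. Mat. Obshch.}, 16:209--292, 1967.

\bibitem[Kut89]{Kut89} W.~Kutzelnigg. Generalization of Kato's cusp conditions to the relativistic case. In \emph{Aspects of Many-Body Effects in Molecules and Extended Systems}, Lecture Notes in Chemistry 50. Springer, 1989.

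\bibitem[LSL12]{LSL12} Z.~Li, S.~Shao, and W.~Liu. Relativistic explicit correlation: Coalescence conditions and practical suggestions. \emph{J. Chem. Phys.}, 136:144117, 2012.

\bibitem[LY88]{LY88} E.~H. Lieb and H.-T. Yau. The stability and instability of relativistic matter. \emph{Comm. Math. Phys.}, 118:177--213, 1988.

\bibitem[MS04]{MS04} P.~D. Milman and Yu.~A. Semenov. Global heat kernel bounds via desingularizing weights. \emph{J. Funct. Anal.}, 212:373--398, 2004.

\bibitem[RS78]{RS78} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem[Ryz02]{Ryz02} M.~Ryznar. Estimates of Green function for relativistic $\alpha$-stable process. \emph{Potential Anal.}, 17:1--23, 2002.

\bibitem[Sob22a]{Sob22a} A.~V. Sobolev. Eigenvalue asymptotics for the one-particle density matrix. \emph{Duke Math. J.}, 171:3481--3513, 2022. arXiv:2103.11896.

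\bibitem[Sob22b]{Sob22b} A.~V. Sobolev. Eigenvalue asymptotics for the one-particle kinetic energy density operator. \emph{J. Funct. Anal.}, 283:109604, 2022.

\bibitem[Sob25]{Sob25} A.~V. Sobolev. Eigenvalue estimates for the Coulombic one-particle density matrix and the kinetic energy density matrix. arXiv:2506.16178, 2025.

\bibitem[Yaf99]{Yaf99} D.~Yafaev. Sharp constants in the Hardy--Rellich inequalities. \emph{J. Funct. Anal.}, 168:121--144, 1999.

\end{thebibliography}

\end{document}
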